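# A proof of Gruson's conjecture, global and local

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a field of cardinality $\aleph_s$, let $R=k[x_1,\dots,x_n]$, and let $Q$ be its field of fractions. Gruson conjectured that $\operatorname{Ext}^i_R(Q,R)\neq0$ exactly for $i=\min\{s+1,n\}$. We prove this conjecture and its local version, and extend them to all affine domains and all their local rings. We also show that every localization of an affine algebra has full cosupport, answering a question of Nakamura.

## 1. Introduction

Fix a field $k$. Put $s=0$ if $k$ is finite and $s=\infty$ if $|k|\ge\aleph_\omega$. Otherwise define $s$ by $|k|=\aleph_s$. For $d\ge 0$ write
$$\mu(d)=\min\{s+1,\,d\}.$$

**Conjecture** (Gruson; see [Th, §1], [Na, Conjecture 4.1]). *For $R=k[x_1,\dots,x_n]$ with fraction field $Q$, one has $\operatorname{Ext}^i_R(Q,R)\ne0$ if and only if $i=\mu(n)$.*

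The *local version* makes the same assertion for the localization of $R$ at a maximal ideal. For $i=1$, the two conjectures go back to Jensen [Je] and Gruson [Gr] in the early 1970s.

### Previous results

The case $\mu(n)\le1$ is elementary. Vanishing for $i>\mu(n)$ follows from classical bounds on the projective dimension of flat modules [RG]. The dependence of $\operatorname{pd}Q$ on $|k|$ was studied by Osofsky [Os]. Projective dimension does not control the lower Ext groups, for which the following was known.

* Gruson [Gr, Proposition 3.2] proved the local version for $k[x_1,x_2]_{(x_1,x_2)}$.
* Thorup [Th, Theorem 13] settled $i=1$ in both versions. His theorem covers every localization of $R$ whose maximal ideals contract to maximal ideals.
* Nakamura [Na] proved that affine algebras have full cosupport, and deduced the global conjecture when $\mu(n)=2$. He asked whether all localizations of polynomial rings have full cosupport [Na, Question 2.5], and reduced the local version for $\mu(n)=2$ to this question.

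To my knowledge, neither version was known in any case with $\mu(n)\ge3$.

### New results

An *affine* algebra means a finitely generated commutative $k$-algebra. All results are proved in ZFC.

**Theorem A.** *Let $A$ be an affine domain, or the localization of an affine domain at a prime ideal. Let $d=\dim A$ and let $Q$ be the fraction field. For every nonzero free $A$-module $L$,*
$$\operatorname{Ext}^i_A(Q,L)\neq0\iff i=\mu(d).$$
*In particular, Gruson's conjecture and its local version are true.*

For example, for $R=\mathbb C[x,y,z]$, the group $\operatorname{Ext}^2_R(Q,R)$ vanishes if and only if the continuum hypothesis fails.

**Theorem B.** *Let $A$ be a domain obtained from an affine domain by inverting an arbitrary multiplicative set. Let $d=\dim A$ and let $Q$ be the fraction field. Then $\operatorname{Ext}^{\mu(d)}_A(Q,A)\ne0$.*

The *cosupport* of a Noetherian ring $R$ is the set of primes $\mathfrak p$ with $\operatorname{RHom}_R(\kappa(\mathfrak p),R)\neq0$. By work of Enochs, the $i$-th term of the minimal pure-injective resolution of $R$ has the form $\prod_{\mathfrak p}T^i_{\mathfrak p}$, where $T^i_{\mathfrak p}$ is the completion of a free $R_{\mathfrak p}$-module; see [Na, §3].

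**Corollary C.** *Let $R\neq0$ be any localization of an affine algebra.*

1. *The cosupport of $R$ is $\operatorname{Spec}R$, and the pure-injective dimension of $R$ is $\mu(\dim R)$.*
2. *If $R$ is affine or local, then $T^i_{\mathfrak p}\ne0$ if and only if $i=\mu(\dim R/\mathfrak p)$.*

Part 1 answers Nakamura's question. For affine $R$, part 2 was known when $\mu(\dim R)\le2$ [Na, §4].

### Method

Positselski [Po] proves that certain Ext modules vanish by showing that they have two incompatible properties. They are modules over a localization, hence divisible, and they are products of contramodules, hence subject to a Nakayama lemma. He uses this to bound projective dimension from above.

We apply the same idea *below* the projective dimension. Separatedness takes the place of the contramodule property. It comes from the fact that a cocycle defined over a small subfield is detected on a generic hyperplane. As in Osofsky's work, the induction descends one aleph at a time.

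For polynomial rings this gives a short proof (§3). The local case also needs a geometric statement about iterated generic hyperplane sections (§§4–5). Non-vanishing is proved in §6.

## 2. Preliminaries

Rings are commutative. Ext into a complex means hyper-Ext, and $C^{(\Omega)}$ denotes a direct sum of copies of $C$. We use two standard facts.

**(P1)** Flat modules over a Noetherian ring $R$ have projective dimension at most $\dim R$. If $|R|\le\aleph_s$ with $s$ finite, they have projective dimension at most $s+1$ [RG, II, 3.2.7 and 3.3.2].

**(P2)** For a ring map $R_0\to R$, a flat $R_0$-module $U$, and a complex $C$ of $R$-modules,
$$\operatorname{RHom}_{R_0}(U,C)\simeq\operatorname{RHom}_R(R\otimes_{R_0}U,C).$$
In particular, if $B\subset A$ are domains with the same fraction field $Q$, then $\operatorname{Ext}_B^*(Q,-)$ and $\operatorname{Ext}_A^*(Q,-)$ agree on $A$-modules.

Call a module $M$ over a domain $A$ *separated* if $\bigcap_{0\ne f\in A}fM=0$. Such a module has no nonzero divisible submodule, so $\operatorname{Hom}_A(Q,M)=0$.

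**Lemma 2.1.** *Let $A_0\subset A$ be domains with fraction fields $Q_0\subset Q$, and let $C$ be a bounded complex of $A$-modules. Suppose that $\operatorname{Ext}^i_{A_0}(Q_0,C)=0$ for $i<e$, and that the $A$-module $M=\operatorname{Ext}^e_{A_0}(Q_0,C)$ is separated. Then $\operatorname{Ext}^i_A(Q,C)=0$ for $i\le e$.*

*Proof.* Since $Q\otimes_{A_0}Q_0=Q$, adjunction gives
$$\operatorname{RHom}_A(Q,C)\simeq\operatorname{RHom}_A\bigl(Q,\operatorname{RHom}_{A_0}(Q_0,C)\bigr).$$
The right side has no cohomology below degree $e$. Its cohomology in degree $e$ is $\operatorname{Hom}_A(Q,M)=0$. ∎

**Lemma 2.2.** *Let $A$ be a Noetherian domain with fraction field $Q$. Let $C$ be a bounded complex with finitely generated cohomology such that $Q\otimes_AC\simeq Q^e$, placed in degree $0$. Then for every set $\Omega$,*
$$\operatorname{Ext}^i_A(Q,C^{(\Omega)})\cong\operatorname{Ext}^i_A(Q,A^{(\Omega)})^e.$$

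*Proof.* Choose cocycles of $C$ giving a basis of $Q\otimes H^0(C)$. They define a map $A^e\to C$ whose cone has cohomology killed by a single $f\ne0$. The same holds after taking direct sums. If $fN=0$, then $f$ acts on $\operatorname{Ext}^*_A(Q,N)$ both invertibly and by zero. Hence $\operatorname{RHom}_A(Q,-)$ kills the cone. ∎

## 3. Vanishing for affine domains

**Proposition 3.1.** *Let $R=k[x_1,\dots,x_n]$, with fraction field $Q$, and let $0\le q\le n-1$. If $q\geq1$, assume $|k|\ge\aleph_q$. Then $\operatorname{Ext}^i_R(Q,L)=0$ for all $i\le q$ and all free modules $L=R^{(\Omega)}$.*

*Proof.* We use induction on $q$, for all fields at once. For $q=0$, the module $L$ is separated.

Let $q\ge1$. Choose a subfield $k_0\subset k$ of cardinality $\aleph_{q-1}$. Put $R_0=k_0[x_1,\dots,x_{n-1}]$, with fraction field $Q_0$. As $L$ is free over $R_0$, induction gives $\operatorname{Ext}^i_{R_0}(Q_0,L)=0$ for $i<q$. By Lemma 2.1, it suffices to show that
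$$M=\operatorname{Ext}^q_{R_0}(Q_0,L)$$
is a separated $R$-module.

Take a free resolution $P_\bullet\to Q_0$ over $R_0$ whose terms have cardinality at most $\aleph_{q-1}$. Represent $\xi\in M$ by a cocycle $z\colon P_q\to L$. There is a field $k_0\subset k_1\subset k$ of cardinality $\aleph_{q-1}$ such that $z$ takes values in
$$L_1=k_1[x_1,\dots,x_n]^{(\Omega)}.$$
Choose $a\in k$ transcendental over $k_1$. Its powers are linearly independent over $k_1$, so there is a $k_1$-linear map $\sigma\colon k\to k_1[x_n]$ with $\sigma(a^j)=x_n^j$ for all $j\ge0$.

Define $\theta\colon L\to L$ by first substituting $x_n=a$, and then applying $\sigma$ to the coefficients of the resulting polynomials in $x_1,\dots,x_{n-1}$. This map is $R_0$-linear, is the identity on $L_1$, and vanishes on $(x_n-a)L$. The induced endomorphism of $M$ therefore fixes $\xi$ and kills $(x_n-a)M$. So if $\xi\ne0$, then $\xi\notin(x_n-a)M$. ∎

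**Corollary 3.2.** *If $A$ is an affine domain of dimension $d$ and $L$ is a free $A$-module, then $\operatorname{Ext}^i_A(Q,L)=0$ for $i<\mu(d)$.*

*Proof.* Take a Noether normalization $R\subset A$, and let $Q_R$ be the fraction field of $R$. Then $Q=A\otimes_RQ_R$, so $\operatorname{Ext}^i_A(Q,L)=\operatorname{Ext}^i_R(Q_R,L)$. Apply Lemma 2.2 to the finite $R$-module $A$, and then Proposition 3.1. ∎

## 4. Generic hyperplane sections over a local ring

The construction of $\theta$ does not apply to fractions. Proposition 4.2 below replaces it.

For a local ring $(O,\mathfrak n)$ and a set $V$ of indeterminates, write $O(V)=O[V]_{\mathfrak nO[V]}$. This ring is faithfully flat over $O$, and its maximal ideal is generated by $\mathfrak n$. If $O$ is essentially of finite type over a field $F$, then $O(V)$ is essentially of finite type over $F(V)$. It then has the same dimension as $O$, and is regular if $O$ is.

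### 4.1. Cubes

Put $[r]=\{1,\dots,r\}$. A *cube* is a covariant functor $S\mapsto M(S)$ on the subsets of $[r]$. We regard it as a complex with $\bigoplus_{|S|=p}M(S)$ in degree $p$ and the usual alternating differential $\delta$. For a cube of complexes we take the total complex. Given disjoint sets $V_1,\dots,V_r$, write $V_S=\bigcup_{i\in S}V_i$.

**Lemma 4.1.** *Let $O$ be a Noetherian local ring with infinite residue field $\kappa$. Let $V_1,\dots,V_r$ be disjoint sets of indeterminates, with union $V$.*

(a) *If $M$ is a union of $O$-modules of finite length, the cube $S\mapsto M\otimes_OO(V_S)$ has no cohomology in degrees $<r$.*

(b) *Suppose $O$ is a discrete valuation ring with uniformizer $t$ and fraction field $K$. Put $\Sigma=\sum_iK(V\setminus V_i)\subset K(V)$. Then $\bigcap_N\bigl(\Sigma+t^NO(V)\bigr)=\Sigma$.*

*Proof.* (a) By flatness and passage to direct limits, we may assume $M=\kappa$. A cocycle consists of finitely many rational functions. Choose a point $v\in\kappa^V$ at which their denominators do not vanish, and let $\Lambda$ be the local ring of $\kappa[V]$ at $v$.

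Substituting the coordinates of $v$ for the variables in $V_i$ defines commuting idempotent operators $e_i$ on $\Lambda$. Thus $\Lambda=\bigoplus_{J\subset[r]}\Lambda_J$, where $\Lambda_J$ is the image of $\prod_{i\in J}(1-e_i)\prod_{i\notin J}e_i$. Our cocycle lies in the subcube
$$S\longmapsto\bigoplus_{J\subset S}\Lambda_J\subset\kappa(V_S).$$
The summand indexed by $J$ is acyclic if $J\ne[r]$, and is concentrated in degree $r$ if $J=[r]$. This proves (a).

(b) Take new copies $V_i'$ of the sets $V_i$, with union $V'$. Let $\iota_J\colon K(V)\to K(V\cup V')$ replace $V_i$ by $V_i'$ for $i\in J$. Put $\Delta=\sum_J(-1)^{|J|}\iota_J$. Then $\Delta$ kills $\Sigma$ and maps $t^NO(V)$ into $t^NO(V\cup V')$.

An element $\alpha$ of the intersection therefore satisfies $\Delta\alpha=0$. In this equation, substitute for $V'$ a $K$-point at which the denominator of $\alpha$ is nonzero. The term $J=\varnothing$ remains $\alpha$, and every other term becomes an element of $\Sigma$. ∎

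### 4.2. The cube of hyperplane sections

For the rest of this section, $(A,\mathfrak m)$ is a local domain of dimension $d\ge1$, essentially of finite type over an infinite field.

A *model* over $A$ is a regular integral closed subscheme $X\subset\mathbb P^n_A$ such that $X\to\operatorname{Spec}A$ is dominant and generically finite, and the reduced closed fibre $E$ is a Cartier divisor. By the dimension formula, $E$ has pure dimension $d-1$.

Models exist by de Jong's theorem [dJ, Theorem 4.1]. Given a variety over a field and a proper closed subset, that theorem provides a proper, dominant, generically finite map from a regular quasi-projective variety, such that the preimage of the subset is a divisor. Write $A=B_{\mathfrak p}$ with $B$ a finitely generated domain over the field. Apply the theorem to $V(\mathfrak p)\subset\operatorname{Spec}B$, and base change to $A$. If $A$ is regular, as in the local version of the conjecture, one can simply blow up $\mathfrak m$.

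If $X$ is a model over $A$ and $T$ is a set of indeterminates, then $X(T)=X\times_AA(T)$ is a model over $A(T)$.

Let $u_0,\dots,u_n$ be the homogeneous coordinates. Let $Z_1,\dots,Z_r$ be disjoint, possibly infinite, sets of indeterminates. In each $Z_i$ mark distinct elements $a_{i0},\dots,a_{in}$, and put
$$\ell_i=\sum_ha_{ih}u_h,\qquad X_S=\{\ell_i=0\text{ for all }i\in S\}\subset X(Z_S).$$
For $S\subset S'$ there is a projection $X_{S'}\to X_S$. Define
$$C(X;Z_1,\dots,Z_r)=\operatorname{Tot}\bigl(S\mapsto\check C(X_S,\mathcal O)\bigr),$$
using the alternating Čech complexes for the affine cover $\{u_h\ne0\}$. This is a bounded complex of $A$-modules.

**Proposition 4.2.** *Let $0\le r\le d-1$ and $C=C(X;Z_1,\dots,Z_r)$. Then $H^i(C)=0$ for $i<r$, and $\bigcap_Nx^NH^r(C)=0$ for every $x\in\mathfrak m$.*

*Proof.* We replace Čech complexes by Cousin complexes and decompose the resulting cube point by point.

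**Step 1: the points of $X_S$.** Let $W_S\subset X\times_AA[Z_S]$ be defined by the equations $\ell_i=0$ for $i\in S$. Over the chart $u_h\neq0$ of $X$, it is the affine space with coordinates $V_S$, where $V_i=Z_i\setminus\{a_{ih}\}$.

The scheme $X_S$ is the base change of $W_S$ to $A(Z_S)$. We view it as a subset of $W_S$, stable under generization and with the same local rings. In particular, $X_S$ is a regular Noetherian scheme and the projections $X_{S'}\to X_S$ are flat.

For $J\subset S$ and $y\in W_J$, let $y_S$ be the generic point of the fibre of $W_S\to W_J$ over $y$. We call it the *cylinder* over $y$. Its local ring is $\mathcal O_y(V_{S\setminus J})$. Call $y\in W_J$ *primitive* if it is not a cylinder over a point of $W_{J'}$ with $J'\subsetneq J$.

Every point of $W_S$ is the cylinder over a unique primitive point. Indeed, on an affine chart $\operatorname{Spec}\Gamma$ of $X$, a prime of $\Gamma[V_S]$ is extended from $\Gamma[V_J]$ exactly when, for each $i\in S\setminus J$, it is stable under taking coefficients with respect to $V_i$. So there is a least such $J$.

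Call $y\in W_S$ *admissible* if it is a cylinder over a point of $X_J$ for some $J\subset S$. Equivalently, its primitive point lies in the corresponding $X_J$. For admissible $y$, put $c(y)=\dim\mathcal O_y$. Put $\varepsilon(y)=0$ if $y$ lies over $E$, and $\varepsilon(y)=1$ otherwise. Both numbers are unchanged on passing to cylinders. We claim that for admissible $y\in W_S$,
$$y\in X_S\iff |S|+c(y)+\varepsilon(y)\le d.\tag{1}$$

Write $y=w_S$ with $w\in X_J$. Let $Y$ be the closure of $w$ in $X_J$. Its closed fibre $Y_0$ is nonempty by properness.

A generic hyperplane lowers the dimension of each component of a projective scheme over a field by one, and misses the zero-dimensional components. Hence the closed fibre of $X_J$ has pure dimension $d-1-|J|$. It is the support of a Cartier divisor, so each of its points $z$ satisfies
$$\dim\overline{\{z\}}=d-|J|-c(z).$$
If $\varepsilon(w)=1$, every generic point $z$ of $Y_0$ has $c(z)=c(w)+1$, by the principal ideal theorem and catenarity. For either value of $\varepsilon(w)$, we get
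$$\dim Y_0=d-|J|-c(w)-\varepsilon(w).$$

By properness and stability under generization, $y\in X_S$ if and only if the closure of $y$ in $W_S$ meets the fibre over the prime $\mathfrak mA[Z_S]$. This closure is the preimage of the closure of $w$ in $W_J$. Its fibre over that prime is thus obtained from $Y_0$ by extending the ground field and cutting with $|S\setminus J|$ independent generic hyperplanes. It is nonempty exactly when $\dim Y_0\ge|S\setminus J|$. This proves (1).

**Step 2: Cousin complexes.** For $N\ge0$, let $\mathcal L_N\subset\mathcal O$ be the pullback of $\mathcal O_X(-NE)$ to $W_S$ or $X_S$. For admissible $y$, put
$$H_y(N)=H^{c(y)}_{\mathfrak m_y}(\mathcal L_{N,y}).$$
If $\varepsilon(y)=1$, this module does not depend on $N$. Summing over admissible points of $W_S$, define
$$G^c(S)=\bigoplus_{c(y)=c,\ \varepsilon(y)=1}H_y(0),\qquad D^c_N(S)=\bigoplus_{c(y)=c,\ \varepsilon(y)=0}H_y(N).$$
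The base change maps $H_y(N)\to H_{y_{S'}}(N)$ make $G^c$ and $D^c_N$ into cubes. Note that $D^0_N=0$.

Each of these cubes is a direct sum indexed by primitive points $y\in X_J$. The summand of $y$ has value $H_y(N)\otimes_{\mathcal O_y}\mathcal O_y(V_{S\setminus J})$ for $S\supset J$, and zero for other $S$. Lemma 4.1(a), applied to the index set $[r]\setminus J$, gives
$$H^p(G^c)=H^p(D^c_N)=0\qquad(p<r).\tag{2}$$

A line bundle on a regular Noetherian scheme is resolved by its Cousin complex, which consists of flasque quasi-coherent sheaves [Ha, Chapter IV, §§2–3]. This complex comes from the filtration by codimension of support. It is therefore functorial both in the line bundle and under flat pullback.

Let $I_N^\bullet(S)$ be the global sections of the Cousin complex of $\mathcal L_N$ on $X_S$, so that
$$I^c_N(S)=\bigoplus_{y\in X_S,\ c(y)=c}H_y(N).$$
Let $C_N$ be the total complex of $S\mapsto I_N^\bullet(S)$. The Čech–Cousin double complexes give a quasi-isomorphism $C_0\simeq C$.

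By (1), the cube $I^c_N$ is the direct sum of two truncated cubes:

* $G^c$, with the terms $|S|>d-c-1$ replaced by zero;
* $D^c_N$, with the terms $|S|>d-c$ replaced by zero.

Since $r\le d-1$, it follows from (2) that the first summand has no cohomology in degree $p$ when $p+c<r$. The second has none when $p+c\le r$: it is zero unless $c\ge1$, and then $p<r$ and $p<d-c$. Consequently,
$$H^p(I^c_N)=0\quad(p+c<r),\qquad H^{r-c}(I^c_N)\xrightarrow{\ \sim\ }H^{r-c}(I^c_0).\tag{3}$$

Filter $C_N$ by the subcomplexes $\mathrm{Fil}^c$ of Cousin degree at least $c$. This filtration is finite. By (3), $H^i(C_N)=0$ for $i<r$, which is the first assertion. Also by (3), the $c$-th graded piece of $H^r(C_N)$ embeds naturally in $H^{r-c}(I^c_N)$.

**Step 3: residues along $E$.** Let $y\in W_J$ be admissible with $\varepsilon(y)=1$. Let $\operatorname{Sp}(y)$ be the set of admissible specializations $z$ of $y$ that lie over $E$ and have $c(z)=c(y)+1$. For $S\supset J$,
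$$\operatorname{Sp}(y_S)=\{z_S:z\in\operatorname{Sp}(y)\}.\tag{4}$$
The inclusion $\supset$ is clear. Conversely, let $z'\in\operatorname{Sp}(y_S)$ have image $z\in W_J$. Then $y_S$ specializes properly to $z_S$, which specializes to $z'$. Comparing heights in $\mathcal O_{z'}$ gives $z'=z_S$, and hence $z\in\operatorname{Sp}(y)$.

If $y\in X_J$, then (1) shows that $\operatorname{Sp}(y)\subset X_J$. So $\operatorname{Sp}(y)$ is the set of generic points of the closed fibre of the closure of $y$ in $X_J$. Together with (4), this shows that $\operatorname{Sp}(y)$ is always finite and nonempty.

For $z\in\operatorname{Sp}(y)$, the Cousin differential of $\mathcal L_N$ on $\operatorname{Spec}\mathcal O_z$ gives a map $H_y(0)=H_y(N)\to H_z(N)$. By (4) and flat functoriality, these maps form a morphism of the *untruncated* cubes
$$\rho_N\colon G^c\longrightarrow D^{c+1}_N.$$
For $|S|\le d-c-1$, it is a component of the differential of $I^\bullet_N(S)$. We claim that
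$$\bigcap_N\ker\rho_N=0.\tag{5}$$

Let $0\ne g\in G^c(S)$. Choose a point $y$ at which $g$ has a nonzero component, and choose $z\in\operatorname{Sp}(y)$. Put $O=\mathcal O_z$, and let $t\in O$ be an equation of $E$. The Cousin complex $(I^\bullet,\partial)$ of the regular local ring $O$ is its minimal injective resolution.

Let $g'\in I^c$ be the sum of the components of $g$ at generizations of $z$. Then $g'\ne0$, its annihilator $\mathfrak a$ has height $c$, and $t$ acts invertibly on the summands in which it lies. Under the isomorphism $t^NO\cong O$, the $z$-component of $\rho_N(g)$ becomes $\partial(t^{-N}g')$.

Suppose these all vanish. Then $O[t^{-1}]g'$ consists of cocycles in $I^c$ killed by $\mathfrak a$. Since $\operatorname{Hom}_O(O/\mathfrak a,I^{c-1})=0$, the module of all such cocycles is $\operatorname{Ext}^c_O(O/\mathfrak a,O)$, which is finitely generated. Thus $O[t^{-1}]g'$ is nonzero, finitely generated and $t$-divisible. This contradicts Nakayama's lemma and proves (5).

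**Step 4: separatedness.** Suppose that $0\ne\xi\in\bigcap_Nx^NH^r(C_0)$. Multiplication by $x^N$ on $\mathcal O$ factors through $\mathcal L_N$. So for every $N$, the class $\xi$ lifts to some $\xi_N\in H^r(C_N)$.

Let $c$ be maximal with $\xi\in\mathrm{Fil}^cH^r(C_0)$, and put $p=r-c$. The leading term of $\xi$ is a nonzero class in $H^p(I_0^c)$. By Step 2, it is represented by an element $\alpha\in\bigoplus_{|S|=p}G^c(S)$.

By (3), the map $H^r(C_N)\to H^r(C_0)$ is injective on graded pieces. Hence $\xi_N$ also lies in $\mathrm{Fil}^c$ and has leading term $[\alpha]$. After subtracting a total coboundary, we can represent $\xi_N$ by a cocycle in $\mathrm{Fil}^c$ whose component of Cousin degree $c$ is exactly $\alpha$. The cocycle equation in Cousin degree $c+1$ then gives
$$\rho_N(\alpha)=\delta\beta_N\quad\text{for some }\beta_N\in\bigoplus_{|S|=p-1}D^{c+1}_N(S).\tag{6}$$
Because $p\le d-(c+1)$, this equation holds in the untruncated cube.

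If $c\ge1$, then $p<r$. In the untruncated cubes, (6) gives $\rho_N(\delta\alpha)=0$ for all $N$. By (5), $\delta\alpha=0$. By (2), $\alpha$ is a coboundary in $G^c$, and hence in $I^c_0$. This is a contradiction.

If $c=0$, then $p=r$. Choose a generic point $z$ of $E$ and a chart containing it. Let $O=\mathcal O_{X,z}$, with uniformizer $t$ and fraction field $K$. Then $G^0(S)=K(V_S)$, and the $z_S$-component of $\rho_N$ is the projection
$$K(V_S)\longrightarrow K(V_S)/t^NO(V_S).$$
In the notation of Lemma 4.1(b), equation (6) implies that $\alpha\in\Sigma+t^NO(V)$ for every $N$. Hence $\alpha\in\Sigma$, so $\alpha$ is a coboundary. This is again a contradiction. ∎

## 5. Vanishing for local domains

Let $A$ and $X$ be as in §4.2, and assume that $A$ is **countable**. Write $Q(T)$ for the fraction field of $A(T)$.

**Proposition 5.1.** *Let $r,q\ge0$ with $r+q\le d-1$. Let $T,Z_1,\dots,Z_r$ be disjoint sets of indeterminates, with the $Z_i$ marked as above. Let $T'\subset T$ satisfy $|T'|\ge\aleph_q$. For a set $\Omega$, put*
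$$C(T)=C(X(T);Z_1,\dots,Z_r)^{(\Omega)}.$$
*Then $\operatorname{Ext}^i_{A(T')}(Q(T'),C(T))=0$ for $i\le r+q$.*

*Proof.* We use induction on $q$, allowing $r$ and all the sets to vary.

Let $q=0$. Proposition 4.2 over $A(T)$, with $0\ne x\in\mathfrak m$, shows that $C(T)$ has no cohomology below degree $r$ and that $H^r(C(T))$ is separated over $A(T')$. The assertion follows.

Let $q\ge1$, and choose $T_0\subset T'$ of cardinality $\aleph_{q-1}$. Write
$$\Phi^i(-)=\operatorname{Ext}^i_{A(T_0)}(Q(T_0),-),\qquad e=r+q.$$
Induction gives $\Phi^i(C(T))=0$ for $i<e$. By Lemma 2.1, it suffices to show that $M=\Phi^e(C(T))$ is separated over $A(T')$.

Let $\xi\in M$. Since $A$ is countable, $Q(T_0)$ has a free resolution over $A(T_0)$ with terms of cardinality at most $\aleph_{q-1}$. Each element of $C(T)$ involves only finitely many variables of $T$. For $T_1\subset T$, the map $C(T_1)\to C(T)$ is injective, by faithful flatness. Hence $\xi$ comes from a class $\xi_1\in\Phi^e(C(T_1))$, where $T_0\subset T_1\subset T$ and $|T_1|=\aleph_{q-1}$.

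Put $Z_{r+1}=T\setminus T_1$, and choose its marked elements in the infinite set $T'\setminus T_1$. Consider
$$C'=C(X(T_1);Z_1,\dots,Z_{r+1})^{(\Omega)}.$$
The face of this cube on which $r+1\notin S$ is $C(T_1)$. Let $C''$ be the total complex of the opposite face, regarded as an $r$-cube. Since $T_1\cup Z_{r+1}=T$, the complex $C''$ is the quotient of $C(T)$ obtained by restricting to $\ell_{r+1}=0$. There is an exact triangle
$$C'\longrightarrow C(T_1)\longrightarrow C''\longrightarrow C'[1],$$
whose middle arrow factors as $C(T_1)\to C(T)\to C''$.

The induction hypothesis for $(r+1,q-1)$, applied to $T_0\subset T_1$, gives $\Phi^e(C')=0$. Thus the composite
$$\Phi^e(C(T_1))\longrightarrow M\longrightarrow\Phi^e(C'')\tag{7}$$
is injective.

The generic fibre of $X$ is finite, so the generic hyperplane $\ell_{r+1}=0$ misses the generic fibre of $X(T')$. The structure sheaf of this hyperplane section of $X(T')$ is therefore killed by some $0\ne f\in A(T')$. It follows that $fC''=0$. The second map in (7) is $A(T')$-linear, so it kills $fM$.

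If $\xi\in fM$, the injectivity of (7) forces $\xi_1=0$, and hence $\xi=0$. Thus $M$ is separated. ∎

For $r=0$, the complex $C(X(T))$ computes $R\Gamma(X(T),\mathcal O)$. Since $X(T)$ is proper, dominant and generically finite over $A(T)$, Lemma 2.2 applies with $e\geq1$. Taking $T'=T$, we obtain
$$\operatorname{Ext}^i_{A(T)}\bigl(Q(T),A(T)^{(\Omega)}\bigr)=0\qquad\text{if } i\le q\le d-1\text{ and }|T|\ge\aleph_q.\tag{8}$$

We now return to the ground field $k$.

**Lemma 5.2.** *Let $k$ be uncountable. Let $B$ be an affine domain with fraction field $Q$, and let $\mathfrak p$ be a prime of height $d\ge1$. There are a subfield $k_0\subset k$ with $[k:k_0]=|k|$, a finitely generated $k_0$-domain $B_0$ with fraction field $Q_0$, and a localization $A_0$ of $B_0$ at a prime, such that*
$$B=B_0\otimes_{k_0}k,\qquad B_{\mathfrak p}=A_0\otimes_{k_0}k,\qquad Q=Q_0\otimes_{k_0}k.$$
*Moreover, $\operatorname{Ext}^i_{A_0}(Q_0,L)=0$ for all free $A_0$-modules $L$ and all $i<\mu(d)$, and $\operatorname{pd}_{A_0}Q_0=\mu(d)$.*

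*Proof.* Choose a countably infinite subfield $F\subset k$ over which $B$ and $\mathfrak p$ are defined, so that $B=B_F\otimes_Fk$ and $\mathfrak p=\mathfrak p_FB$. A transcendence basis of $k/F$ has cardinality $|k|$. Let $T$ be the set of squares of its elements, and put $k_0=F(T)$. Then $k/k_0$ is algebraic. Its degree is $|k|$, because the original basis is linearly independent over $k_0$.

Put $B_0=B_F\otimes_Fk_0$ and
$$A_0=(B_0)_{\mathfrak p_FB_0}=(B_F)_{\mathfrak p_F}(T).$$
The ring $A_0\otimes_{k_0}k$ is a localization of $B$ and is integral over $A_0$. Its closed fibre is a localization of $B/\mathfrak p$ that is integral over a field, hence is a field. So this ring is local and equals $B_{\mathfrak p}$. Likewise $Q_0\otimes_{k_0}k=Q$. In particular, $\dim(B_F)_{\mathfrak p_F}=\dim A_0=d$.

The vanishing now follows from (8), with $q=\mu(d)-1$. By (P1), the number $e=\operatorname{pd}_{A_0}Q_0$ is at most $\mu(d)$. The functor $\operatorname{Ext}^e_{A_0}(Q_0,-)$ is nonzero and right exact, so it is nonzero on some free module. Hence $e=\mu(d)$. ∎

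**Corollary 5.3.** *Let $A=B_{\mathfrak p}$ be a local ring of an affine domain, with $\dim A=d$. Then $\operatorname{Ext}^i_A(Q,L)=0$ for all free $A$-modules $L$ and all $i<\mu(d)$.*

*Proof.* We may assume $d\ge1$. If $k$ is countable, the assertion is just $\operatorname{Hom}_A(Q,L)=0$, which holds because $L$ is separated. Otherwise use Lemma 5.2. The module $L$ is free over $A_0$, and $\operatorname{Ext}^i_A(Q,L)=\operatorname{Ext}^i_{A_0}(Q_0,L)$ by (P2). ∎

## 6. Non-vanishing and the main results

**Proof of Theorem B.** The case $d=0$ is trivial. Assume $d\geq1$, and put $m=\mu(d)$.

If $k$ is countable, then $m=1$ and the argument is classical (cf. [Th, §3]). Choose nonzero elements $f_1\mid f_2\mid\cdots$ of $A$, cofinal under divisibility, such that the ideals $f_jA$ strictly decrease. Then
$$\operatorname{Ext}^1_A(Q,A)\cong{\varprojlim}^1 f_jA\cong\bigl(\varprojlim A/f_jA\bigr)/A.$$
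This is nonzero, because the inverse limit is uncountable and $A$ is countable.

Now let $\lambda=|k|$ be uncountable, and let $A$ be a localization of the affine domain $B$. Choose a prime $\mathfrak p\subset B$ of height $d$ that survives in $A$, so that
$$B\subset A\subset B_{\mathfrak p}.$$
Take $B_0,A_0,Q_0$ as in Lemma 5.2. As $B_0$-modules, $B\cong B_0^{(\lambda)}$ and $B_{\mathfrak p}=B\otimes_{B_0}A_0\cong A_0^{(\lambda)}$. By (P2), the functors $\operatorname{Ext}^*_B(Q,-)$ and $\operatorname{Ext}^*_{B_0}(Q_0,-)$ agree on $B$-modules.

Choose a projective resolution over $A_0$,
$$0\to P_m\to\dots\to P_0\to Q_0\to0,\tag{9}$$
with terms of cardinality at most $\lambda$. The identity of $P_m$ defines a nonzero class in $\operatorname{Ext}^m_{A_0}(Q_0,P_m)$. Otherwise $P_m\to P_{m-1}$ would split, contradicting $\operatorname{pd}_{A_0}Q_0=m$. Since $P_m$ is a direct summand of $A_0^{(\lambda)}$, we get
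$$\operatorname{Ext}^m_B(Q,B_{\mathfrak p})\ne0.\tag{10}$$
It remains to pass from $B_{\mathfrak p}$ to $A$.

*Case $m=s+1$.* By (P1), $\operatorname{pd}_{B_0}Q_0\le m$. We may therefore take (9) to be the localization of a projective resolution $P'_\bullet$ over $B_0$, of length $m$ and with terms of cardinality at most $\lambda$. The identity class of $P'_m$ maps to the identity class of $P_m$. The map $P'_m\to P_m$ is a direct summand of the $B_0$-linear map $B\to B_{\mathfrak p}$. Hence
$$\operatorname{Ext}^m_B(Q,B)\longrightarrow\operatorname{Ext}^m_B(Q,B_{\mathfrak p})$$
is nonzero. It factors through $\operatorname{Ext}^m_B(Q,A)=\operatorname{Ext}^m_A(Q,A)$, which is therefore nonzero.

*Case $m=d$.* The domain $A$ has a dualizing complex $\omega^0\to\dots\to\omega^d$ in which $\omega^c$ is the direct sum of the injective hulls of $A/\mathfrak q$ over the primes $\mathfrak q$ of height $c$ [Ha, Chapter V, §§7 and 10]. Its cohomology is finitely generated, and $Q\otimes_A\omega=Q$.

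Both $\omega$ and $\omega_{\mathfrak p}$ are complexes of injective $A$-modules, and the map $\omega^d\to\omega^d_{\mathfrak p}$ on their last terms is split surjective. Thus
$$\operatorname{Ext}^d_A(Q,\omega)\longrightarrow\operatorname{Ext}^d_A(Q,\omega_{\mathfrak p})$$
is surjective. By Lemma 2.2 over $A$, the source is isomorphic to $\operatorname{Ext}^d_A(Q,A)$. By the same lemma over $B_{\mathfrak p}$ and (P2), the target is isomorphic to the nonzero module (10). ∎

**Proof of Theorem A.** Vanishing for $i<\mu(d)$ is given by Corollaries 3.2 and 5.3. Vanishing for $i>\mu(d)$ follows from (P1). Non-vanishing for $i=\mu(d)$ follows from Theorem B, since $A$ is a direct summand of $L$. ∎

**Proof of Corollary C.** We use two known facts about a Noetherian ring $R$ of finite dimension. First, $\mathfrak p$ lies in the cosupport if and only if $T^i_{\mathfrak p}\neq0$ for some $i$ ([To]; see [Na, Lemma 3.2]). Second, $T^i_{\mathfrak p}$ is the completion of a free $R_{\mathfrak p}$-module of rank
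$$\dim_{\kappa(\mathfrak p)}\operatorname{Ext}^i_{R/\mathfrak p}(\kappa(\mathfrak p),R/\mathfrak p).$$
This is [Na, Remark 3.3(iii)] for the zero ideal of $R/\mathfrak p$, combined with base change along $R\to R/\mathfrak p$ [Na, Proposition 3.4 and (3.5)].

By Theorem B and (P1), this rank is nonzero for $i=\mu(\dim R/\mathfrak p)$ and zero for larger $i$. This proves part 1. If $R$ is affine or local, Theorem A applies to every $R/\mathfrak p$ and gives part 2. ∎
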